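\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newcommand{\CP}{\mathbb{CP}_2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Vol}{\operatorname{Vol}}

\title{Yamabe Invariants and a Monotonicity Formula\\ for Harmonic Spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gursky and LeBrun showed that $\CP\# m(S^1\times S^3)$ has Yamabe invariant
$12\sqrt2\pi$, by using a spin$^c$ Dirac operator to bound the Yamabe constant
of every conformal class. We obtain their bound by differentiating one
integral. If $\psi$ is a harmonic spinor, then along the metrics
$(1+t|\psi|^2)^{2/3}g$ the volume tends to infinity, while the total modified
scalar curvature cannot increase, because its derivative is the curvature
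integral in the Lichnerowicz formula. The proof involves no eigenvalue problem
and no Kato inequality, and the zeros of $\psi$ require no attention.
\end{abstract}

\section{Introduction}

Scalar curvature assigns a real number to each smooth closed manifold by a
minimax procedure. In dimension four, which is the only one considered here,
the {\em Yamabe constant} of a conformal class $\gamma$ on a connected manifold
$M$ and the {\em Yamabe invariant} of $M$ are
$$Y_\gamma=\inf_{g\in\gamma}\frac{\int_M s_g\,d\mu_g}{\Vol(g)^{1/2}},
\qquad Y(M)=\sup_\gamma Y_\gamma ,$$
where $s_g$ is the scalar curvature and $d\mu_g$ the volume measure. A metric
realizing the infimum is called a {\em Yamabe metric}. Such metrics always
exist, and they have constant scalar curvature \cite{lp}. Aubin \cite{aubin}
proved that $Y(M)\leq Y(S^4)=8\sqrt6\pi$.

It is much harder to improve on Aubin's bound for a manifold with $Y(M)>0$.
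LeBrun \cite{leb} did so for $\CP$, by means of the perturbed Seiberg-Witten
equations. Gursky and LeBrun \cite{gl} then found that the linear Dirac
equation suffices, and proved the following three results.

\begin{main}
For every $m\geq0$,
$$Y(\CP\# m(S^1\times S^3))=Y(\CP)=12\sqrt2\pi<Y(S^4).$$
\end{main}

\begin{main}
If $1\leq k\leq3$ and $m\geq0$, then
$$12\sqrt2\pi\leq Y(k\CP\# m(S^1\times S^3))\leq4\pi\sqrt{2k+16}<Y(S^4).$$
\end{main}

\begin{main}
Blowing up a point of a primary Hopf surface changes its Yamabe invariant.
Hence $Y$ fails to be bimeromorphically invariant among surfaces of class VII.
\end{main}

The lower bounds come from earlier work of Obata, Kobayashi and Schoen, and we
quote them just as \cite{gl} does. The heart of the matter is the upper bound
$$Y_\gamma\leq4\pi\sqrt{2(\eta^+)^2},$$
valid whenever $\eta$ is the Chern class of a spin$^c$ structure of positive
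index. Our purpose is to give a simpler proof of this estimate. We also recover
its case of equality.

Two routes to estimates of this kind are known. The first, which goes back to
Hijazi \cite{hij} and is taken in \cite{gl} and by Herzlich and Moroianu
\cite{hm}, rescales the metric by the lowest eigenfunction of a Yamabe-type
operator. In \cite{gl} that operator has a Lipschitz potential, so the argument
calls on Schauder theory, the minimum principle and a smoothing step. The second
route takes a power of $|\psi|$ as a test function, where $\psi$ is a harmonic
spinor, and controls its gradient by a refined Kato inequality or a weighted
identity for the twistor operator. It appears in Calderbank, Gauduchon and
Herzlich \cite{cgh}, who credit it to B\"ar and Moroianu, and is developed by
Nakad \cite{nak}, Frank and Loss \cite{fl}, and Reu{\ss} \cite{reu}. Since
$\psi$ may vanish, one replaces $|\psi|^2$ by $|\psi|^2+\varepsilon^2$, and then
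disposes of the resulting error terms.

The second route is the closest to ours. Indeed, up to scale, our metrics
$$g_t=(1+t|\psi|^2)^{2/3}g$$
are the ones defined by the regularized test functions of \cite{fl,reu}. The
point that appears to be new is that their total scalar curvature need not be
estimated: one can differentiate it in $t$. The velocity of the path is a
constant multiple of the squared length of a $g_t$-harmonic spinor, so the first
variation is an integral whose sign is given by the Lichnerowicz formula. This
one-line computation replaces the eigenvalue problem of the first route, as well
as the gradient estimate and the error terms of the second. Besides the index
theorem and the Lichnerowicz formula, which both routes use, the only fact about
spinors that it needs is the conformal invariance of the Dirac equation.

\section{Total Modified Scalar Curvature}

Let $M$ be a smooth closed connected oriented 4-manifold, with a conformal class
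$\gamma$ and a smooth 2-form $\omega$. We normalize the pointwise norm so that
$|e^1\wedge e^2|=1$ for an orthonormal coframe. The $L^2$ norm $\|\omega\|_2$ is
the same for all $g\in\gamma$. Following \cite{gl}, we consider the
{\em modified scalar curvature} and its integral,
$$\sigma_g=s_g-|\omega|_g,\qquad \E(g)=\int_M\sigma_g\,d\mu_g .$$
The definition of $Y_\gamma$ and the Cauchy-Schwarz inequality give
\begin{equation}\label{cs}
\E(g)\geq(Y_\gamma-\|\omega\|_2)\Vol(g)^{1/2}\qquad\text{for all }g\in\gamma .
\end{equation}
Replacing $g$ by $u^2g$ multiplies $d\mu$ by $u^4$ and $|\omega|$ by $u^{-2}$,
and turns $s$ into $u^{-3}(6\Delta+s)u$, where $\Delta=d^*d$. Therefore
\begin{equation}\label{conf}
\sigma_{u^2g}=u^{-3}(6\Delta_g+\sigma_g)u,\qquad
\E(u^2g)=\int_M u\,(6\Delta_g+\sigma_g)u\;d\mu_g .
\end{equation}

\begin{lem}\label{var}
Along any smooth path $g_t=u_t^2g$ in $\gamma$, with $u_t>0$,
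$$\frac{d}{dt}\E(g_t)=2\int_M\frac{\dot u_t}{u_t}\,\sigma_{g_t}\,d\mu_{g_t}.$$
\end{lem}
\begin{proof}
Since $6\Delta_g+\sigma_g$ is symmetric, (\ref{conf}) shows that both sides
equal $2\int_M\dot u_t\,(6\Delta_g+\sigma_g)u_t\,d\mu_g$.
\end{proof}

\section{Harmonic Spinors and Monotonicity}

Let $\eta\in H^2(M,\mathbb Z)$ be {\em characteristic}, meaning that
$\eta\equiv w_2(M)\bmod2$. There is then a spin$^c$ structure whose spinor
bundles $V_\pm$ have determinant line bundle $L$ with $c_1(L)=\eta$. Let
$\varphi$ be the harmonic 2-form representing $\eta$, let $\varphi^+$ be its
self-dual part, and put $\eta^+=[\varphi^+]$. These depend only on $\eta$ and
$\gamma$. Fix a unitary connection on $L$ with curvature $F=-2\pi i\varphi$.
From now on we take
$$\omega=4\pi\sqrt2\,\varphi^+,\qquad\text{so that}\qquad
\|\omega\|_2=4\pi\sqrt{2(\eta^+)^2}.$$

Each $g\in\gamma$ now has a Dirac operator $D_g:\Gamma(V_+)\to\Gamma(V_-)$, and
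the elements of its kernel are called {\em harmonic spinors}. We use three
textbook facts; see \cite{hit} and \cite[\S II.5 and Appendix D]{lm}.
\begin{itemize}
\item[(i)] The index of $D_g$ is $(\eta^2-\tau(M))/8$, where $\tau(M)$ is the
signature.
\item[(ii)] Under the natural isometry between the spinor bundles of $g$ and
$u^2g$, one has $D_{u^2g}(u^{-3/2}\psi)=u^{-5/2}D_g\psi$.
\item[(iii)] One has $D_g^*D_g=\nabla^*\nabla+\frac14s_g+\frac12F^+$, where
$F^+$ acts on $V_+$ as a Hermitian endomorphism with eigenvalues
$\pm\sqrt2|F^+|_g$.
\end{itemize}
The eigenvalues of $\frac12F^+$ are thus $\pm\frac14|\omega|_g$. Integrating
(iii), we see that for every $g\in\gamma$ and every $g$-harmonic spinor $\psi$,
\begin{equation}\label{lich}
\int_M\sigma_g|\psi|^2\,d\mu_g\leq-4\int_M|\nabla\psi|^2\,d\mu_g\leq0 .
\end{equation}
The left side has the form of the first variation in Lemma \ref{var}. It remains
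to write down a path with the right velocity.

\begin{prop}\label{mono}
Let $\psi$ be a harmonic spinor for $g\in\gamma$, and set
$g_t=(1+t|\psi|^2)^{2/3}g$ for $t\geq0$. Then $\E(g_t)$ is a non-increasing
function of $t$.
\end{prop}
\begin{proof}
The function $u_t=(1+t|\psi|^2)^{1/3}$ is smooth and positive. By (ii), the
spinor $\psi_t=u_t^{-3/2}\psi$ is harmonic for $g_t=u_t^2g$, and
$\dot u_t/u_t=\frac13u_t^{-3}|\psi|^2=\frac13|\psi_t|^2$. So Lemma \ref{var},
followed by (\ref{lich}) for the metric $g_t$, gives
\[
\frac{d}{dt}\E(g_t)=\frac23\int_M\sigma_{g_t}|\psi_t|^2\,d\mu_{g_t}\leq0 .
\qedhere
\]
\end{proof}

\begin{thm}\label{key}
If $\eta$ is characteristic and $\eta^2>\tau(M)$, then every conformal class
$\gamma$ on $M$ satisfies
$$Y_\gamma\leq4\pi\sqrt{2(\eta^+)^2}.$$
\end{thm}
\begin{proof}
Take any $g\in\gamma$. By (i), it has a harmonic spinor $\psi\not\equiv0$. By
(\ref{cs}) and Proposition \ref{mono},
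$$(Y_\gamma-\|\omega\|_2)\Vol(g_t)^{1/2}\leq\E(g_t)\leq\E(g)$$
for all $t\geq0$. But $\Vol(g_t)=\int_M(1+t|\psi|^2)^{4/3}d\mu_g\to\infty$ as
$t\to\infty$. Hence $Y_\gamma\leq\|\omega\|_2$.
\end{proof}

\section{The Case of Equality}

This section is not needed for Theorems A, B and C. It shows that the same path
yields the rigidity statement of \cite{gl}: when the bound is attained, the
rescaled metrics $t^{-2/3}g_t$ converge to a K\"ahler metric.

\begin{thm}\label{eq}
In Theorem \ref{key}, suppose that $\eta$ is not a torsion class. Then equality
holds if and only if $M$ has a complex structure, inducing its orientation, for
which $M$ is a rational surface, $c_1(M)=\eta$, and some Yamabe metric in
$\gamma$ is K\"ahler with constant scalar curvature $s\geq0$.
\end{thm}
\begin{proof}
Assume that $Y_\gamma=\|\omega\|_2$, and keep $g$, $\psi$ and $u_t$ as above. By
(\ref{cs}) and (\ref{conf}), the symmetric form
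$$Q(u,v)=\int_M\left(6\langle du,dv\rangle+\sigma_guv\right)d\mu_g$$
satisfies $Q(v,v)\geq0$ for smooth $v>0$. The same then holds for every smooth
$v$, as one sees by testing with $\sqrt{v^2+\varepsilon}$, whose gradient is no
longer than that of $v$. As $t\to\infty$, the functions $w_t=t^{-1/3}u_t$
converge uniformly to $w=|\psi|^{2/3}$, and
$$0\leq Q(w_t,w_t)=t^{-2/3}\E(g_t)\leq t^{-2/3}\E(g)\to0 .$$
The Cauchy-Schwarz inequality for $Q$ now gives $Q(w_t,v)\to0$ for each smooth
$v$. In other words, $(6\Delta_g+\sigma_g)w=0$ in the sense of distributions.
For a constant $c>\max|\sigma_g|$, this says that
$$w=(6\Delta_g+c)^{-1}\left[(c-\sigma_g)w\right].$$
The Green function of $6\Delta_g+c$ is strictly positive, and $w\geq0$ is
continuous and not identically zero. Hence $w>0$ everywhere, and so $w$ is
smooth.

The metric $\hat g=w^2g$ thus belongs to $\gamma$, and $\sigma_{\hat g}=0$ by
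(\ref{conf}). Since $s_{\hat g}=|\omega|_{\hat g}$, we have
$\int s_{\hat g}\,d\mu_{\hat g}\leq\|\omega\|_2\Vol(\hat g)^{1/2}$. So $\hat g$
is a Yamabe metric, and its scalar curvature is a non-negative constant.
Moreover, (\ref{lich}) shows that the unit-length $\hat g$-harmonic spinor
$\hat\psi=w^{-3/2}\psi$ is parallel. Clifford multiplication
$X\mapsto X\cdot\hat\psi$ is then a parallel real-linear isometry $TM\to V_-$,
and it pulls multiplication by $i$ back to a parallel orthogonal complex
structure on $M$. This structure induces the given orientation, because
$e_1e_2$ and $e_3e_4$ act alike on $V_+$ for any oriented orthonormal frame.
Thus $\hat g$ is K\"ahler, and $c_1(M)=c_1(V_-)=\eta$.

Rationality follows as in \cite{gl}, by an argument of Yau \cite{yau}. If
$K^\ell$ had a non-zero holomorphic section for some $\ell>0$, its divisor would
have area $-\frac{\ell}{4\pi}\int s_{\hat g}\,d\mu_{\hat g}\leq0$. The divisor
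would be empty, making $\eta$ a torsion class. So all plurigenera vanish. The
irregularity $q$ then satisfies $1-q=\chi(\mathcal O)=(\eta^2-\tau)/8>0$, whence
$q=0$. By the theorems of Kodaira and Castelnuovo \cite{bpv}, a K\"ahler surface
with $q=0$ and vanishing plurigenera is rational.

Conversely, suppose that a Yamabe metric $g\in\gamma$ is K\"ahler, with K\"ahler
form $\Omega$, constant scalar curvature $s\geq0$, and $c_1(M)=\eta$. Its Ricci
form $\rho$ is closed, and so is $\rho^+=\frac s4\Omega$. Thus $\rho$ is
harmonic and $\varphi=\rho/2\pi$. Since $|\Omega|=\sqrt2$, we get $|\omega|=s$,
and so $\|\omega\|_2=s\Vol(g)^{1/2}=Y_\gamma$.
\end{proof}

\section{The Main Theorems}

The remaining deductions are those of \cite{gl}. When the intersection form is
positive definite, $(\eta^+)^2=\eta^2$ for every $\gamma$, and our estimate
becomes uniform.

\begin{cor}\label{def}
Suppose that $b_-(M)=0$ and that $\eta$ is characteristic with
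$\eta^2>b_2(M)$. Then $Y(M)\leq4\pi\sqrt{2\eta^2}$. If some $Y_\gamma$ equals
this bound, then $\eta^2=9$, and $(M,\gamma)$ is $\CP$ with its Fubini-Study
conformal class, up to diffeomorphism.
\end{cor}
\begin{proof}
The bound is Theorem \ref{key}. If it is attained, Theorem \ref{eq} makes $M$ a
rational surface with $b_-=0$, hence $\CP$, and $\eta=c_1$. The isometry group
of a constant-scalar-curvature K\"ahler metric on $\CP$ contains a maximal
compact subgroup of $PGL(3,\mathbb C)$ \cite{lic}, so the metric is Fubini-Study
up to scale and automorphism.
\end{proof}

\begin{cor}\label{upper}
If $b_-(M)=0$ and $b_2(M)=k\geq1$, then $Y(M)\leq4\pi\sqrt{2k+16}$.
\end{cor}
\begin{proof}
For $k\geq4$ this follows from Aubin's bound. For $k\leq3$, every positive
definite unimodular form of rank $k$ has an orthonormal basis \cite{mh}. In such
a basis of $H^2(M,\mathbb Z)/\mbox{torsion}$, a characteristic element has odd
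coordinates. By adding twice an integral class, we obtain one with coordinates
$(3,1,\ldots,1)$. Then $\eta^2=k+8$, and Corollary \ref{def} applies.
\end{proof}

For the lower bounds we quote three classical results.
\begin{itemize}
\item[(a)] Every Einstein metric is a Yamabe metric \cite{ob,lp}. The
Fubini-Study metric with $s=24$ has volume $\pi^2/2$, so
$Y(\CP)\geq12\sqrt2\pi$.
\item[(b)] $Y(S^1\times S^3)=Y(S^4)$ \cite{kob,sch}.
\item[(c)] If $Y(M_1)\geq0$ and $Y(M_2)\geq0$, then
$Y(M_1\#M_2)\geq\min\{Y(M_1),Y(M_2)\}$ \cite{kob}.
\end{itemize}

\begin{proof}[Proof of Theorems A, B and C]
The manifold $M=k\CP\#m(S^1\times S^3)$ has $b_-=0$ and $b_2=k$. For $k\geq1$,
Corollary \ref{upper} and (a)--(c) therefore give
$$12\sqrt2\pi\leq Y(M)\leq4\pi\sqrt{2k+16}.$$
The right side is less than $4\pi\sqrt{24}=Y(S^4)$ when $k\leq3$, which proves
Theorem B. It equals $12\sqrt2\pi$ when $k=1$, which proves Theorem A. Finally,
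a primary Hopf surface is diffeomorphic to $S^1\times S^3$, so its one-point
blow-up is diffeomorphic to $\CP\#(S^1\times S^3)$ once orientations are
ignored. By (b) and Theorem A, their Yamabe invariants are $8\sqrt6\pi$ and
$12\sqrt2\pi$. This proves Theorem C.
\end{proof}

The preprint version of \cite{gl} also allows summands $S^1\times X$, where $X$
is any spherical space form, and mentions secondary Hopf surfaces. Corollary
\ref{upper} gives the upper bound for these connected sums as well. The lower
bound stated there rests on the quoted identity $Y(S^1\times X)=Y(S^4)$, which we
can vouch for only when $X=S^3$. We make no claim about it for other $X$, and
Theorems A, B and C as stated above do not depend on it.

\end{document}
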